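\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\re}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Dm}{\mathsf D}
\newcommand{\Am}{\mathsf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\LC}[1]{L^\infty_tC^{#1}_x}
\newcommand{\dd}{\,\mathrm d}

\title{Convergence of the global solution structure\\ in fast reaction limits with cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
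\maketitle

\begin{abstract}
Many cross-diffusion systems are known to be fast reaction limits of reaction-diffusion systems on bounded time intervals. Numerical continuation suggests that the long-time dynamics converges too. We prove this in every space dimension and for cross-diffusion of any size. If the fast kinetics is Turing stable, the solution operators converge in a fixed H\"older space, together with all their derivatives with respect to data, time and parameters. Hence non-degenerate stationary and periodic solutions, their spectra, generic bifurcations and hyperbolic trajectories pass from the limit to the fast system. For the cockroach aggregation model of Elia\v s, Izuhara, Mimura and Tang the result is global: the attractors are bounded uniformly in the switching rate and are upper semicontinuous, and the bifurcation diagram has no spurious branches. This answers the question raised by these authors. The conclusions on bifurcation diagrams also apply to the Iida--Mimura--Ninomiya competition system.
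\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Patterns produced by fast switching}

Individuals that switch rapidly between a slow and a fast mode of motion behave like a single population with nonlinear diffusion. Iida, Mimura and Ninomiya \cite{IMN} used this observation to derive the triangular Shigesada--Kawasaki--Teramoto (SKT) system from a semilinear one, and to read cross-diffusion induced instability as a Turing instability. The same mechanism underlies the aggregation models in \cite{FIMU,EIM,EIMT}.

These models are studied for their patterns: which stationary states exist, which are stable, and where oscillations set in. Convergence of single solutions on a bounded time interval answers none of these questions. Elia\v s, Izuhara, Mimura and Tang \cite[Section 2.3]{EIMT} computed bifurcation diagrams of their cockroach model for decreasing switching time $\eps$. They suggested that stationary solutions, periodic solutions and the global solution structure all converge as $\eps\to0$, and they left the proof open even for stationary solutions. For the competition system, the stationary problem was studied analytically and numerically by Izuhara and Mimura \cite{IM}, and convergence of the diagrams was observed numerically by Kuehn and Soresina \cite{KuSo}.

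\subsection{Mathematical models}

Let $\Omega\subset\re^N$, $N\ge1$, be a bounded, connected, smooth domain. All equations carry homogeneous Neumann conditions. The model of \cite{EIMT} for slow individuals $u_1$, fast individuals $u_2$ and a pheromone $v$ is
\begin{equation}\label{model}
\left\{\begin{aligned}
\pa_tu_1&=d\Delta u_1+f_1u_1-\eps^{-1}\big(q(v)u_1-p(v)u_2\big),\\
\pa_tu_2&=(d+D)\Delta u_2+f_2u_2+\eps^{-1}\big(q(v)u_1-p(v)u_2\big),\\
\pa_tv&=D_v\Delta v+f_3,
\end{aligned}\right.
\end{equation}
where $u=u_1+u_2$ and
\begin{equation}\label{roach}
f_1=a_1(1-u),\qquad f_2=a_2(1-u),\qquad f_3=\alpha u-\beta v .
\end{equation}
Its formal limit is the cross-diffusion system
\begin{equation}\label{limit}
\pa_tu=\Delta\big(\gamma(v)u\big)+\frac{pf_1+qf_2}{p+q}\,u,\qquad
\pa_tv=D_v\Delta v+f_3,\qquad \gamma=d+\frac{Dq}{p+q}.
\end{equation}
The system of \cite{IMN} is \eqref{model} with $0\le v\le V$ and
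\begin{equation}\label{imn}
f_1=f_2=r_1-b_{11}u-b_{12}v,\quad f_3=(r_2-b_{21}u-b_{22}v)v,\quad q=v/V,\quad p=1-q .
\end{equation}
Here all constants are positive and $V\ge r_2/b_{22}$. In this case \eqref{limit} is the triangular SKT system.

Both models have the form
\begin{equation}\label{gen}
\pa_tU=\Dm\Delta U+F(U)+\eps^{-1}R(U),\qquad U(x,t)\in\re^n,
\end{equation}
where the fast reaction $R$ conserves some linear quantities $z=\Pi U$ and has equilibria $U=H(z)$. The formal limit of \eqref{gen} is
\begin{equation}\label{red}
\pa_tz=\Delta\Psi(z)+\Pi F(H(z)),\qquad \Psi(z)=\Pi\Dm H(z).
\end{equation}

\subsection{Contribution of this work}

We prove three theorems, none of which restricts the dimension or the size of the cross-diffusion.
\begin{itemize}
\item For positive times, the solution operator of \eqref{gen} is a \emph{regular} perturbation of that of \eqref{red}: it converges in every $C^k$ norm on a Banach space independent of $\eps$ (Theorem \ref{thm:Ck}).
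\item Stationary solutions, periodic solutions, bifurcations and hyperbolic trajectories of \eqref{red} persist under the usual non-degeneracy conditions (Theorem \ref{thm:pers}).
\item For the aggregation model this describes all stationary solutions and all limits of periodic solutions of bounded period. If the recurrent dynamics of the limit consists of finitely many hyperbolic stationary and periodic solutions, it determines the fate of every solution for small $\eps$, and the attractors converge (Theorem \ref{thm:glob}).
\end{itemize}

Earlier work follows two lines. The first proves convergence of solutions on bounded time intervals by entropy and duality methods \cite{BPR,DT,DDJ,EIMT}, with rates in \cite{BC,Bou}. The second extends Fenichel's theory \cite{Fen} by constructing slow manifolds \cite{HK,KuSu,DKSTT}. The closest result of this kind is due to Desvillettes, Kuehn, Sulzbach, Tang and Tran \cite{DKSTT}. It requires a spectral gap condition and cross-diffusion that tends to zero with $\eps$, and it is applied in one dimension. The obstacle is that modes of $z$ with wave number of order $\eps^{-1/2}$ decay as quickly as the fast variable.

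We do not construct a slow manifold. Instead we compare the solution operators directly, as Hale and Raugel did for other singular perturbations \cite{HR}. The key is a Schauder estimate that is uniform in $\eps$ (Proposition \ref{prop:lin}). In it, a source $\eps^{-1}g$ with $\Pi g=0$ and a source $\Delta h$ both cost only the norm of $g$ or $h$ in $\LC{\sigma}$. This space is an algebra and tolerates initial layers, so the equation can be differentiated any number of times without losing powers of $\eps$.

The choice of space goes back to Da Prato and Grisvard \cite{DPG}, and the use of the time scale as a parameter to Angenent \cite{Ang}. The global bounds use the auxiliary function of Fujie and Jiang \cite{FJ}, and the idea from \cite{CGV,FMT,BDD} that a potential of the total mass is H\"older continuous. We do not verify the non-degeneracy of the particular branches computed in \cite{EIMT}, which is now a question about \eqref{limit} alone.

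\medskip
\noindent\textbf{Plan of the paper}: Section \ref{sec:lim} treats the solution operators, Section \ref{sec:pers} their dynamical consequences, and Section \ref{sec:glob} the global theory of \eqref{model}. Two technical lemmas are proved in the Appendix.

\section{Singular limit of the solution operator when $\eps\to0$}\label{sec:lim}

Fix a surjective linear map $\Pi:\re^n\to\re^{n_0}$ and put $Y=\ker\Pi$. A matrix is called Hurwitz if all its eigenvalues have negative real part.

\begin{definition}
A pair $(\Dm,J)$ of real $n\times n$ matrices is \emph{stable} if $J$ maps into $Y$ and the following matrices are Hurwitz:
\[
J|_Y,\qquad -\Dm,\qquad -\Am:=-\Pi\Dm(\Pi|_{\ker J})^{-1},\qquad J-\mu\Dm\quad\text{for every }\mu>0 .
\]
\end{definition}
The first condition gives $\re^n=\ker J\oplus Y$, so $\Am$ is well defined. We allow $Y=\{0\}$, in which case $J=0$ and only $-\Dm$ has to be Hurwitz.

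The coefficients of \eqref{gen} may depend smoothly on a finite-dimensional parameter $\lambda$, which is often suppressed. We assume:
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} $\Dm$ is a positive diagonal matrix, and $F:\re^n\to\re^n$, $R:\re^n\to Y$ are smooth. On an open set $\mathcal O$ of pairs $(\lambda,z)$ there is a smooth map $H=H_\lambda(z)$ with $\Pi H(z)=z$ and $R(H(z))=0$.
\item\label{A2} The pair $(\Dm,R'(H(z)))$ is stable at every point of $\mathcal O$.
\end{enumerate}
Here $\Am=\Psi'(z)$. So \eqref{A2} says that the fast equilibria attract, that \eqref{red} is parabolic, and that the fast reaction \emph{alone} has no Turing instability. The full system may well have one.

Fix $\sigma\in(0,1)$ and write $\|\cdot\|_\sigma=\|\cdot\|_\infty+[\,\cdot\,]_\sigma$ for the norm of $C^\sigma(\overline\Omega)$. Let $X$ be the closure of the smooth functions in $C^\sigma(\overline\Omega;\re^n)$. For $\eps>0$, the semilinear system \eqref{gen} has a unique local solution $S^\lambda_\eps(t)U_0$ for $U_0\in X$. It is continuous in $X$ and exists as long as it stays bounded \cite[Chapter 7]{Lun}. We write $S'_\eps(t;U_0)$ for its derivative with respect to $U_0$.

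\begin{definition}\label{def:reg}
A solution $z$ of \eqref{red}, with $\pa_\nu z=0$, is \emph{regular} on a time interval if $(\lambda,z)$ takes values in a compact set $K\subset\mathcal O$ and $\sup_t(\|z(t)\|_{C^{2+\sigma}}+\|\pa_tz(t)\|_\sigma)<\infty$.
\end{definition}

\begin{theorem}\label{thm:Ck}
Assume \eqref{A1} and \eqref{A2}. Let $z_*$ be a regular solution on $[0,T]$ for the parameter $\lambda_*$, and let $U_*=H_{\lambda_*}(z_*)$. There are $\delta,\eps_0,C>0$ such that the following holds on
\[
\mathcal V=\{(\lambda,U_0):\ U_0\in X,\ |\lambda-\lambda_*|+\|U_0-U_*(0)\|_\sigma<\delta\}.
\]
\begin{itemize}
\item[(i)] For $0<\eps\le\eps_0$ the solution of \eqref{gen} exists on $[0,T]$, and
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|S_\eps^\lambda(t)U_0-U_*(t)\|_\sigma\le C\big(\eps+|\lambda-\lambda_*|+\|U_0-U_*(0)\|_\sigma\big).
\end{equation}
\item[(ii)] For $0<t\le T$ the limit $S_0^\lambda(t)U_0=\lim_{\eps\to0}S^\lambda_\eps(t)U_0$ exists. It equals $H_\lambda(z(t))$, where $z$ solves \eqref{red} with $z(0)=\Pi U_0$ and is regular on $[t_1,T]$ for each $t_1>0$, uniformly on $\mathcal V$. The map $S_0$ is smooth in $(t,\lambda,U_0)$, the operator $S_0'$ is compact, and
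\begin{equation}\label{Ck}
\lim_{\eps\to0}\|S_\eps-S_0\|_{C^k([t_1,t_2]\times\mathcal V;X)}=0\qquad\text{for all }k\ge0,\ 0<t_1<t_2<T.
\end{equation}
\end{itemize}
The constants and the convergence are uniform over all $(\lambda_*,z_*)$ with the same $K$ and the same bound in Definition \ref{def:reg}.
\end{theorem}

\begin{remark}\label{rem:ex}
For \eqref{model}, take $\Pi U=(u,v)$ and $H(u,v)=(\frac{pu}{p+q},\frac{qu}{p+q},v)$. Then \eqref{A2} holds wherever $p+q>0$ and $\gamma>0$. Indeed, $J|_Y=-(p+q)$, and $\Am$ is triangular with diagonal $\gamma,D_v$. The matrix $J-\mu\Dm$ is block triangular, and its $2\times2$ block has negative trace and determinant $\mu(p+q)\gamma+\mu^2d(d+D)>0$.

Assumption \eqref{A2} also holds at the positive equilibria of any mass action network with detailed balance, such as the reactions in \cite{BPR,DKSTT}, for arbitrary diffusion coefficients. In that case $J\le0$ and $\Dm>0$ are both symmetric for the scalar product with weights $1/U_i$, and $J$ has range $Y$.
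\end{remark}

We use the following notation.
\begin{itemize}
\item $Q_T=\overline\Omega\times[0,T]$, and $\|\phi\|_{\LC{\sigma}}=\sup_t\|\phi(t)\|_\sigma$.
\item $B=1-\Delta$ with Neumann conditions. Equations containing $B$ are understood weakly, with test functions $\psi\in C^2(\overline\Omega)$ satisfying $\pa_\nu\psi=0$.
\item Constants never depend on $\eps$.
\end{itemize}

\subsection{A uniform-in-$\eps$ Schauder estimate}

Let $\mathcal S$ be a compact set of stable pairs. We begin with constant coefficients.

\begin{lemma}\label{lem:const}
Let $\sigma<\sigma'<1$. There is $C_0$ such that, for all $(\Dm,J)\in\mathcal S$ and $\eps,\tau>0$, every bounded weak solution of
\[
\pa_t\phi+\Dm B\phi=\eps^{-1}(J\phi+g)+Bh+B\tilde h\quad\text{in }Q_\tau,\qquad g(x,t)\in Y,
\]
satisfies
\[
\|\phi\|_{\LC{\sigma}}\le C_0\Big(\|\phi(0)\|_\sigma+\|g\|_{\LC{\sigma}}+\|h\|_{\LC{\sigma}}+\tau^{(\sigma'-\sigma)/2}\|\tilde h\|_{\LC{\sigma'}}\Big).
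\]
\end{lemma}
The proof is in Appendix \ref{appB}. We now allow variable coefficients.

\begin{proposition}\label{prop:lin}
There is $\eta=\eta(\mathcal S,\sigma,\Omega)>0$ with the following property. Let $\Dm,J,L$ be matrix fields on $Q_T$ such that $J$ maps into $Y$ and
\[
\|\Dm\|_{\LC{\sigma}}+\|J\|_{\LC{\sigma}}+\|L\|_\infty\le M,\qquad |\Dm-\Dm_*|+|J-J_*|\le\eta
\]
for some continuous $(\Dm_*,J_*):Q_T\to\mathcal S$. Then, for every $\eps>0$, every solution $\phi\in\LC{\sigma}$ of
\begin{equation}\label{lin}
\pa_t\phi+B(\Dm\phi)=\eps^{-1}(J\phi+g)+L\phi+Bh+f,\qquad g(x,t)\in Y,
\end{equation}
satisfies
\[
\|\phi\|_{\LC{\sigma}}\le C\big(\|\phi(0)\|_\sigma+\|g\|_{\LC{\sigma}}+\|h\|_{\LC{\sigma}}+\|f\|_\infty\big).
\]
The constant $C$ depends only on $\mathcal S,\sigma,\Omega,M,T$ and the modulus of continuity of $(\Dm_*,J_*)$.
\end{proposition}

\begin{proof}
Put $\sigma'=(1+\sigma)/2$ and $\eta=1/(6C_0)$. Choose $\rho,\tau>0$ so small that $2\rho<\operatorname{diam}\Omega$, that $M(2\rho)^\sigma\le\eta$, and that $(\Dm_*,J_*)$ oscillates by at most $\eta$ on cylinders of radius $\rho$ and height $\tau$. Take a finite smooth partition of unity $\chi_j$ on $\overline\Omega$, supported in open balls of radius $\rho$ with centres $x_j\in\overline\Omega$. Taking it constant along the normals near $\pa\Omega$, we have $\pa_\nu\chi_j=0$.

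Let $(\Dm_j,J_j)=(\Dm_*,J_*)(x_j,0)$. On $Q_\tau$ the function $\phi_j=\chi_j\phi$ solves the equation of Lemma \ref{lem:const} for this pair, with
\begin{gather*}
g_j=(J-J_j)\phi_j+\chi_jg,\qquad h_j=(\Dm_j-\Dm)\phi_j+\chi_jh,\\
B\tilde h_j=\chi_j(L\phi+f)+[B,\chi_j](\Dm\phi-h).
\end{gather*}
Note that $g_j$ takes values in $Y$. The commutator is given by
\[
\langle[B,\chi_j]w,\psi\rangle=\int_\Omega w\,(2\nabla\chi_j\cdot\nabla\psi+\psi\Delta\chi_j)\dd x .
\]
The operator $B^{-1}$ maps $(W^{1,r'})'$ into $W^{1,r}$, which embeds in $C^{\sigma'}$ for large $r$. Hence
\[
\|\tilde h_j\|_{\LC{\sigma'}}\le C_\rho(\|\phi\|_\infty+\|h\|_\infty+\|f\|_\infty).
\]

Since $\Omega$ is connected, $\phi_j$ vanishes at a point within distance $2\rho$ of every point of its support. Thus $\|\phi_j\|_\infty\le(2\rho)^\sigma[\phi_j]_\sigma$, and
\[
\|(J-J_j)\phi_j\|_\sigma+\|(\Dm-\Dm_j)\phi_j\|_\sigma\le\big(2\eta+M(2\rho)^\sigma\big)\|\phi_j\|_\sigma\le\frac1{2C_0}\|\phi_j\|_\sigma .
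\]
Apply Lemma \ref{lem:const}, absorb these terms and sum over $j$. On $Q_\tau$ we get
\[
\|\phi\|_{\LC{\sigma}}\le C_\rho\Big(\|\phi(0)\|_\sigma+\|g\|_{\LC{\sigma}}+\|h\|_{\LC{\sigma}}+\|f\|_\infty+\tau^{(\sigma'-\sigma)/2}\|\phi\|_\infty\Big).
\]
The last term is absorbed after decreasing $\tau$. Repeating the argument on successive intervals of length $\tau$ covers $[0,T]$.
\end{proof}

\subsection{The reaction-diffusion system for $\eps>0$}

Fix a compact set $K\subset\mathcal O$. We use Proposition \ref{prop:lin} for the pairs $(\Dm,R'(H(z)))$ over $K$, and also, with $Y=\{0\}$, for the pairs $(\Psi'(z),0)$. Let $\eta$ be the smaller of the two thresholds. Choose $\eta_1>0$ such that $(\lambda_*,z_*)\in K$ and
\begin{equation}\label{near}
|U-H_{\lambda_*}(z_*)|+|\lambda-\lambda_*|\le\eta_1
\end{equation}
imply the following:
\begin{itemize}
\item[(a)] $(\lambda,\Pi U)$ lies in a fixed compact subset of $\mathcal O$;
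\item[(b)] $(\Dm_\lambda,R_\lambda'(U))$ and $\Psi_\lambda'(\Pi U)$ are within $\eta$ of their values at $(\lambda_*,H_{\lambda_*}(z_*))$;
\item[(c)] $R_\lambda(U)=0$ only if $U=H_\lambda(\Pi U)$.
\end{itemize}
Property (c) can be achieved because $U-H(\Pi U)\in Y$ and $R'(H(z))|_Y$ is invertible.

Fix also a bound and a modulus of continuity. We call a solution $U$ of \eqref{gen} on $[0,T]$ \emph{admissible} if it obeys this bound in $\LC{\sigma}$ and satisfies \eqref{near} on $Q_T$ for some \emph{reference} $(\lambda_*,z_*(x,t))$ with values in $K$ and with this modulus. The reference need not solve any equation.

\begin{lemma}\label{lem:der}
If $U=S^\lambda_\eps(\cdot)U_0$ is admissible, then for all $j,k\ge0$
\[
t^j\big\|\pa_t^j\pa^k_{(\lambda,U_0)}S_\eps^\lambda(t)U_0\big\|\le C_{jk},\qquad 0<t\le T,
\]
in the norm of $k$-linear maps into $X$.
\end{lemma}

\begin{proof}
For $\kappa$ near $1$, the function $V(t)=U(\kappa t)$ solves
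\begin{equation}\label{kappa}
\pa_tV+B(\kappa\Dm V)=\eps^{-1}\kappa R(V)+\kappa\big(F(V)+\Dm V\big).
\end{equation}
For fixed $\eps$, the map $(\kappa,\lambda,U_0)\mapsto V\in C([0,T];X)$ is smooth. This follows from the implicit function theorem applied to Duhamel's formula, because $h\mapsto B\int_0^te^{-(t-s)\Dm B}h(s)\dd s$ is bounded on $C([0,T];X)$; see \cite{DPG,Ang}.

Let $\phi$ be a derivative of $V$ of positive order, taken at $\kappa=1$ in directions of norm one. Differentiating \eqref{kappa} shows that $\phi$ solves \eqref{lin} with $J=R'(U)$, $L=F'(U)+\Dm$ and $\|\phi(0)\|_\sigma\le1$. The sources $g,h,f$ are finite sums of products of smooth functions of $U$ with derivatives of $V$ of lower order. They contain no explicit $\eps$. Moreover $g\in Y$, because every derivative of $R$ takes values in $Y$. Since $\LC{\sigma}$ is an algebra, Proposition \ref{prop:lin} bounds $\phi$ by induction on the order. Finally, $\pa_\kappa^jV=t^j\pa_t^jU$ at $\kappa=1$.
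\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ck} part (i)]
The residual
\[
\mathcal E=\pa_tU_*-\Dm_{\lambda_*}\Delta U_*-F_{\lambda_*}(U_*)
\]
is bounded in $\LC{\sigma}$, and $\Pi\mathcal E=0$ by \eqref{red}. Also $\pa_\nu U_*=0$. Therefore $\phi=S^\lambda_\eps(\cdot)U_0-U_*$ solves \eqref{lin} with $h=0$ and
\begin{equation}\label{diff}
\begin{gathered}
J=\int_0^1R'_\lambda(U_*+s\phi)\dd s,\qquad L=\Dm_\lambda+\int_0^1F'_\lambda(U_*+s\phi)\dd s,\\
g=R_\lambda(U_*)-\eps\mathcal E,\qquad f=(\Dm_\lambda-\Dm_{\lambda_*})\Delta U_*+(F_\lambda-F_{\lambda_*})(U_*).
\end{gathered}
\end{equation}
Since $R_{\lambda_*}(U_*)=0$, we have $\|g\|_{\LC{\sigma}}+\|f\|_\infty\le C(\eps+|\lambda-\lambda_*|)$. Let $\delta<\eta_1/2$. As long as $\|\phi(t)\|_\sigma\le\eta_1/2$, Proposition \ref{prop:lin} gives \eqref{rate} with $C$ independent of $\delta$. If $C(\eps_0+\delta)<\eta_1/2$, then by continuity the value $\eta_1/2$ is never reached. So the solution exists on $[0,T]$, satisfies \eqref{rate}, and is admissible.
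\end{proof}

\subsection{Passing to the limit $\eps\to0$}

\begin{lemma}\label{lem:comp}
Let $U^k$ be admissible solutions with $\eps_k\to0$. Along a subsequence, $\lambda_k\to\lambda$ and $U^k\to H_\lambda(z)$ uniformly on $\overline\Omega\times[t_1,T]$ for every $t_1>0$. Here $z$ is a weak solution of \eqref{red} with $z(0)=\lim\Pi U^k(0)$. It is regular on $[t_1,T]$, with a bound depending only on $t_1$ and the data in the definition of admissibility.

If two such sequences have the same parameters $\lambda_k$, the same references and the same $\Pi U^k(0)$, their limits along a common subsequence agree.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:der}, $\|\pa_tU^k(t)\|_\sigma\le C/t$. The Arzel\`a--Ascoli theorem gives a limit $U$ with the same bounds. We may assume that the parameters, the references and the initial values converge uniformly as well. Since
\[
R(U^k)=\eps_k\big(\pa_tU^k-\Dm\Delta U^k-F(U^k)\big)\to0
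\]
in distributions, $R(U)=0$. By (c), $U=H(z)$ with $z=\Pi U$. Applying $\Pi$ to \eqref{gen} removes the stiff term, and dominated convergence gives the weak form of \eqref{red} with its initial condition.

On $[t_1,T]$, the function $B\Psi(z)=\Psi(z)+\Pi F(H(z))-\pa_tz$ is bounded in $C^\sigma$. By elliptic Schauder theory, $\Psi(z)$ is bounded in $C^{2+\sigma}$ and $\pa_\nu\Psi(z)=0$. As $z$ is H\"older continuous and $\Psi'$ is invertible, $z$ is locally a smooth function of $\Psi(z)$, with uniform bounds. Hence $z$ is regular.

If $z,\tilde z$ are two limits as in the last statement, then $\phi=z-\tilde z$ satisfies $\phi(0)=0$ and
\[
\pa_t\phi+B(\bar\Am\phi)=L\phi,\qquad \bar\Am=\int_0^1\Psi'(\tilde z+s\phi)\dd s,
\]
with $L$ bounded. By (b), Proposition \ref{prop:lin} applies with $Y=\{0\}$ and gives $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ck} part (ii)]
Take any sequences $\eps_k,\eps_k'\to0$ and $(\lambda_k,U_0^k)\in\mathcal V$. The reference may also vary with $k$ within the stated class. By Lemma \ref{lem:comp}, the solutions $S^{\lambda_k}_{\eps_k}(\cdot)U_0^k$ and $S^{\lambda_k}_{\eps'_k}(\cdot)U_0^k$ have the same limit along a subsequence. So the family $S_\eps$ is Cauchy in $C(\overline\Omega\times[t_1/2,T])$, uniformly on $\mathcal V$. Its limit $S_0=H(z)$ has the stated form.

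Next let $\phi=S_\eps^\lambda(\cdot)U_0-H(z)$. Since $z$ is regular on $[t_1/2,T]$, the computation \eqref{diff} applies there with $(\lambda,H(z))$ in place of $(\lambda_*,U_*)$. Proposition \ref{prop:lin}, applied to $(t-t_1/2)\phi$, gives
\[
\sup_{t_1\le t\le T}\|\phi(t)\|_\sigma\le C\Big(\eps+\sup_{t_1/2\le t\le T}\|\phi(t)\|_\infty\Big)\to0 .
\]
This is \eqref{Ck} for $k=0$.

By Taylor's formula, a smooth map $G$ on a ball of radius $r$ satisfies
\[
\|G'\|\le\frac2r\sup\|G\|+\frac r2\sup\|G''\|
\]
at the centre. Apply this to the successive derivatives of $S_\eps-S_{\eps'}$, which are bounded by Lemma \ref{lem:der}. Let first $\eps,\eps'\to0$ and then $r\to0$. After halving $\delta$, we find that $S_\eps$ is Cauchy in every $C^k$. Thus $S_0$ is smooth and \eqref{Ck} holds. Finally, $S'_\eps$ is compact for $\eps,t>0$ by parabolic smoothing, and so is its norm limit $S_0'$.
\end{proof}

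\section{Stationary solutions, periodic solutions and bifurcations}\label{sec:pers}

From now on we identify a solution $z$ of \eqref{red} with $H(z)$, and regard \eqref{red} as the case $\eps=0$ of \eqref{gen}.

At a stationary solution $U$, the operators $S'_\eps(t;U)$, $t>0$, form a compact semigroup. For each $\varrho>0$, the spectral subspace of $S'_\eps(1;U)$ for the eigenvalues of modulus greater than $e^{-\varrho}$ is finite-dimensional. On it the semigroup equals $e^{t\mathsf G}$, where
\begin{equation}\label{generator}
\mathsf G=\pa_tS'_\eps(1;U)\,S'_\eps(1;U)^{-1}.
\end{equation}
The eigenvalues of $\mathsf G$ are the eigenvalues of the linearised problem with real part greater than $-\varrho$. We call $U$ \emph{non-degenerate} if $0$ is not an eigenvalue.

The Floquet multipliers of a $T$-periodic solution are the non-zero eigenvalues of $S'_\eps(T;U(0))$. The solution is \emph{non-degenerate} if the multiplier $1$ is algebraically simple. Hyperbolicity and the Morse index have their usual meaning in both cases.

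\begin{definition}
Let $U$ be a regular solution on $\re$ for $\eps=0$, with $\inf_t\|\pa_tU(t)\|_\sigma>0$. It is a \emph{hyperbolic trajectory} if there are splittings $X=E^s_j\oplus\re\,\pa_tU(j)\oplus E_j^u$, $j\in\mathbb Z$, with uniformly bounded projections, which are invariant under the operators $S'_0(1;U(j))$ and have the following property. Products of these operators contract $E^s$ at a uniform exponential rate, and they are invertible on $E^u$ with inverses that contract at a uniform exponential rate.
\end{definition}

Since $S_0'$ annihilates $Y$-valued functions, this is ordinary hyperbolicity for \eqref{red}. It holds for every orbit of a hyperbolic set, for instance a horseshoe.

\begin{theorem}\label{thm:pers}
Assume \eqref{A1} and \eqref{A2}. Let $U_*$ be a regular solution for $\eps=0$ and $\lambda=\lambda_*$. The following statements hold for all small $\eps\ge0$, in neighbourhoods that do not depend on $\eps$.
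\begin{itemize}
\item[(i)] Let $U_*$ be stationary, and let the kernel of its linearisation have dimension $l\ge0$. There are smooth maps $W_\eps(\lambda,\xi)\in X$ and $b_\eps(\lambda,\xi)\in\re^l$, defined for small $\xi\in\re^l$, such that the stationary solutions near $(\lambda_*,U_*)$ are exactly the $W_\eps(\lambda,\xi)$ with $b_\eps(\lambda,\xi)=0$. They satisfy
\[
(W_\eps,b_\eps)\to(W_0,b_0)\quad\text{in every }C^k .
\]
If $l=0$, there is exactly one such solution for each $\lambda$, and $\|W_\eps-W_0\|_\sigma\le C\eps$.
\item[(ii)] Let $U_*$ be non-stationary and $T_*$-periodic. The Poincar\'e maps on a fixed section and their return times converge in every $C^k$. If $U_*$ is non-degenerate, there is for each $\lambda$ exactly one nearby periodic orbit with period near $T_*$. This orbit and its period are within $C\eps$ of those for $\eps=0$.
\item[(iii)] Along any sequence of the solutions in (i) or (ii) that tends to $U_*$ as $(\eps,\lambda)\to(0,\lambda_*)$, the eigenvalues or multipliers converge with their multiplicities. If $U_*$ is hyperbolic, its continuation is hyperbolic with the same Morse index.
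\item[(iv)] Let $\lambda\in\re$ and let $U_*$ be a Hopf point: it is stationary, its only eigenvalues on the imaginary axis are a simple pair $\pm i\omega\ne0$, and this pair crosses the axis transversally. Then the nearby periodic orbits with period near $2\pi/\omega$ form one branch $(\lambda_\eps(s),T_\eps(s),U_\eps(s))$, $0<s<s_0$, issuing from a stationary solution at $s=0$. These functions converge in every $C^k([0,s_0))$.
\item[(v)] Let $U_*$ be a hyperbolic trajectory. For $\lambda=\lambda_*$ there are a solution $U^\eps$ of \eqref{gen} on $\re$ and times $t_j$ such that
\[
|t_{j+1}-t_j-1|+\sup_{0\le s\le2}\|U^\eps(t_j+s)-U_*(j+s)\|_\sigma\le C\eps\qquad\text{for all }j\in\mathbb Z .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) covers the stationary bifurcations seen in \cite{EIMT}. Let $l=1$ and $\lambda\in\re$. At a fold, $\pa_\lambda b_0\ne0$, so the solution curves $\lambda_\eps(\xi)$ converge in every $C^k$.

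At a branch point, suppose that one branch is already known to converge in every $C^k$. It may be the constant state, or a branch that is non-degenerate among reflection symmetric functions. Shift it to $\xi=0$, so that $b_\eps=\xi\tilde b_\eps$. Under the Crandall--Rabinowitz condition $\pa_\lambda\tilde b_0\neq0$, the bifurcating curves again converge in every $C^k$.
\end{remark}

\begin{remark}
The Turing condition in \eqref{A2} cannot be omitted. Let $U_*$ be constant with $R(U_*)=F(U_*)=0$, and suppose that $R'(U_*)-\mu_0\Dm$ has an eigenvalue with positive real part for some $\mu_0>0$. On the Neumann mode with eigenvalue $\mu_j$, the linearisation is $\eps^{-1}(R'-\eps\mu_j\Dm+\eps F')$. By Weyl's law, the number of $j$ with $\eps\mu_j$ near $\mu_0$ tends to infinity. So the Morse index of $U_*$ tends to infinity, whatever its stability for \eqref{red}.
\end{remark}

\begin{remark}\label{rem:mass}
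The proof uses only Theorem \ref{thm:Ck}, so it applies to the restriction of $S_\eps$ to closed affine subspaces that are invariant for all $\eps$. When mass is conserved, we work at fixed mass and treat its value as a parameter.
\end{remark}

We shall use the implicit function theorem in the following form. Let $G_\eps(y,\zeta)$ be maps between Banach spaces with bounded derivatives of all orders. Suppose that $G_\eps\to G_0$ in every $C^k$ near a zero of $G_0$ at which $\mathcal L=\pa_\zeta G_0$ is invertible. Then $\zeta\mapsto\zeta-\mathcal L^{-1}G_\eps(y,\zeta)$ is a uniform contraction on a fixed ball. Hence, in a fixed neighbourhood, the zeros of $G_\eps$ form a graph $\zeta_\eps(y)$, and
\begin{equation}\label{ift}
\zeta_\eps\to\zeta_0\ \text{ in every }C^k,\qquad \|\zeta_\eps(y)-\zeta_0(y)\|\le C\|G_\eps(y,\zeta_0(y))\| .
\end{equation}
We also have to distinguish stationary solutions from small periodic ones.

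\begin{lemma}\label{lem:small}
Let $U^k$ be non-stationary $T_k$-periodic solutions with $0\le\eps_k\to0$, $\lambda_k\to\lambda_*$ and $T_k\to T<\infty$. Suppose that $U^k(0)$ converges in $X$ to a stationary solution $U_*$ for $\eps=0$. Then $T>0$, and $U_*$ has an eigenvalue $2\pi ij/T$ with $j\in\mathbb Z\setminus\{0\}$.
\end{lemma}

\begin{proof}
First let $T>0$. The vectors $\phi_k=\pa_tU^k(0)/\|\pa_tU^k(0)\|_\sigma$ satisfy
\[
\phi_k=S'_{\eps_k}(T_k;U^k(0))\phi_k,\qquad\int_{T_k}^{2T_k}S'_{\eps_k}(t;U^k(0))\phi_k\dd t=0 .
\]
By \eqref{Ck} and the compactness of $S_0'(T;U_*)$, a subsequence converges to a unit vector $\phi$. Then $S'_0(t;U_*)\phi=e^{t\mathsf G}\phi$ is non-zero and $T$-periodic, and has mean zero. Any non-zero Fourier coefficient is an eigenvector of the required kind.

If $T=0$, suitable multiples of $T_k$ converge to any prescribed $T'>0$. For small $T'$ the first case then contradicts the finiteness of the spectrum of $\mathsf G$.
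\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
(i) Choose $T>0$ such that no $2\pi ij/T$ with $j\neq0$ is an eigenvalue. By Lemma \ref{lem:small}, for small $\eps$ the stationary solutions near $(\lambda_*,U_*)$ are exactly the zeros of $G_\eps(\lambda,U)=U-S^\lambda_\eps(T)U$. The operator $I-S_0'(T;U_*)$ is Fredholm of index zero, and by the choice of $T$ its kernel has dimension $l$. Let $P$ be a projection onto its range. Write $U=U_*+\xi+\zeta$, with $\xi$ in the kernel and $\zeta$ in a closed complement. Solving $PG_\eps=0$ for $\zeta$ by \eqref{ift} defines $W_\eps$, and we put $b_\eps=(I-P)G_\eps(\lambda,W_\eps)$. If $l=0$, then $G_\eps(\lambda,W_0(\lambda))=O(\eps)$ by \eqref{rate}, and \eqref{ift} gives the rate.

(ii) Choose $\ell\in X'$ with $\ell(\pa_tU_*(0))=1$. By \eqref{ift}, the equation $\ell(S^\lambda_\eps(T)U-U_*(0))=0$ defines return times $T_\eps(\lambda,U)$ near $T_*$ that converge in every $C^k$. So do the maps $P_\eps(\lambda,U)=S_\eps^\lambda(T_\eps(\lambda,U))U$ on the section $U_*(0)+\ker\ell$. Their fixed points are the nearby periodic orbits with period near $T_*$. The derivative $P_0'$ represents the action of $S_0'(T_*;U_*(0))$ on $X/\re\,\pa_tU_*(0)$. Hence $I-P_0'$ is invertible in the non-degenerate case, and \eqref{ift} and \eqref{rate} give the claim.

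(iii) The compact operators $S_\eps'$ converge in norm. So do their Riesz projections outside any circle centred at $0$ that avoids the limiting spectrum. This proves the statement on multipliers. For eigenvalues we also use \eqref{generator}, and \eqref{Ck} with $k=2$.

(iv) Put $T_*=2\pi/\omega$, and let $W_\eps(\lambda)$ be the stationary branch from (i). Write $X=X_c\oplus X_1$, where $X_c$ is the two-dimensional spectral subspace of $S_0'(T_*;U_*)$ for the eigenvalue $1$. Fix $0\ne e\in X_c$. For $w\in X_1$ define
\[
G_\eps(s;\lambda,T,w)=\int_0^1S'_\eps\big(T;W_\eps(\lambda)+\theta s(e+w)\big)(e+w)\dd\theta-(e+w).
\]
For $s\ne0$, this vanishes exactly when $W_\eps(\lambda)+s(e+w)$ is $T$-periodic. Also $G_0(0;\lambda_*,T_*,0)=0$. At this point $\pa_wG_0$ is an isomorphism of $X_1$. Identify $X_c$ with $\mathbb C$ so that $e=1$ and $\mathsf G=i\omega$. The $X_c$-components of $\pa_TG_0$ and $\pa_\lambda G_0$ are then $i\omega$ and $T_*\nu'(\lambda_*)$, where $\nu(\lambda)$ is the crossing eigenvalue. They are independent over $\re$ because $\operatorname{Re}\nu'(\lambda_*)\neq0$. So \eqref{ift} gives the branch and its convergence.

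Conversely, let $W_\eps(\lambda)+e'+w'$, with $e'\in X_c$ and $w'\in X_1$, be a nearby non-stationary point of period near $T_*$. Below, $o(\cdot)$ refers to shrinking the neighbourhood and $\eps$. The $X_1$-component of the periodicity condition gives $\|w'\|=o(\|e'\|)$. For $T_*\le t\le3T_*$ the solution therefore equals $W_\eps(\lambda)+e^{i\omega t}e'+o(\|e'\|)$. Its $X_c$-component crosses the ray $\re_+e$, and at that time the solution has the form $W_\eps(\lambda)+s(e+w)$ with $s>0$ and $w$ small. So it lies on the branch.

(v) For bounded sequences $w_j\in E_j^s\oplus E_j^u$ and $\tau_j\in\re$, put
\[
G_\eps(w,\tau)_j=U_*(j+1)+w_{j+1}-S_\eps(1+\tau_j)\big(U_*(j)+w_j\big).
\]
By the uniformity in Theorem \ref{thm:Ck}, these maps into $\ell^\infty(\mathbb Z;X)$ converge in every $C^k$, and $G_\eps(0,0)=O(\eps)$. The derivative of $G_0$ at the origin is
\[
(w,\tau)\mapsto\big(w_{j+1}-S_0'(1;U_*(j))w_j-\tau_j\pa_tU_*(j+1)\big)_j .
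\]
It is invertible. Indeed, the central component determines $\tau_j$, and the stable and unstable components have unique bounded solutions given by geometric series. By \eqref{ift}, $G_\eps$ has a zero of size $O(\eps)$. We set $t_{j+1}-t_j=1+\tau_j$, join the resulting pieces of solution, and apply \eqref{rate} from each $t_j$.
\end{proof}

\section{Global solution structure of the aggregation model}\label{sec:glob}

We return to \eqref{model}--\eqref{roach}. The parameter $\lambda$ ranges over a compact set $\Lambda$, and we assume:
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\setcounter{enumi}{2}
\item\label{A3} The functions $p,q$ are smooth and positive on $[0,\infty)$, and $d,D,D_v,\alpha,\beta>0$. Either $a_1,a_2>0$ on $\Lambda$, or $a_1=a_2=0$ on $\Lambda$. In the second case the conserved mass $\int_\Omega u>0$ is one of the parameters, as in Remark \ref{rem:mass}.
\end{enumerate}
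No growth condition is imposed on $p$ or $q$. We extend them smoothly to $\re$, so that \eqref{A1} and \eqref{A2} hold by Remark \ref{rem:ex}.

\begin{definition}
For $\eps\ge0$, the \emph{attractor} $\cA_\eps^\lambda$ is the set of values of all bounded non-negative solutions on $\re$ with $\inf_t\int_\Omega u>0$. For $\eps=0$ these solutions are required to be regular on bounded intervals. The \emph{stationary diagram} is
\[
\cB_\eps=\{(\lambda,U):\ \lambda\in\Lambda,\ U\in\cA^\lambda_\eps\text{ is stationary}\}.
\]
A point $U\in\cA^\lambda_\eps$ is \emph{chain recurrent} if for every $\delta>0$ there are $U_0,\dots,U_k\in\cA_\eps^\lambda$, $k\geq1$, with $U_0=U_k=U$ and $\|S_\eps(1)U_j-U_{j+1}\|_\sigma<\delta$ for all $j<k$.
\end{definition}

\begin{theorem}\label{thm:glob}
Assume \eqref{A3} and let $N\ge1$.
\begin{itemize}
\item[(i)] For $\eps>0$, every solution with continuous non-negative data is global and classical, and $\limsup_{t\to\infty}\|U(t)\|_\sigma\le C$ with $C$ independent of $\eps$, $\lambda$ and the data. If $u\not\equiv0$, the solution approaches the compact set $\cA^\lambda_\eps$. If $\eps_k\to0$, $\lambda_k\to\lambda$ and $U^k\in\cA^{\lambda_k}_{\eps_k}$, then a subsequence of $U^k$ converges in $X$ to a point of $\cA_0^\lambda$.
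\item[(ii)] There are finitely many of the neighbourhoods in Theorem \ref{thm:pers}(i) such that, for all small $\eps\ge0$, the diagram $\cB_\eps$ is exactly the union of the corresponding sets
\[
\{(\lambda,W_\eps(\lambda,\xi)):\ \lambda\in\Lambda,\ b_\eps(\lambda,\xi)=0\}.
\]
If the non-degenerate points are dense in $\cB_0$, then $\cB_\eps\to\cB_0$ in the Hausdorff distance. If all points of $\cB_0$ over a given $\lambda$ are non-degenerate, they are finite in number, and for small $\eps$ the diagram $\cB_\eps$ has exactly as many points over $\lambda$.
\item[(iii)] Every sequence of non-stationary periodic orbits in $\cA^{\lambda_k}_{\eps_k}$, with $\eps_k\to0$ and bounded periods, has a convergent subsequence. The limit is a periodic orbit of \eqref{limit}, or a stationary solution with a non-zero purely imaginary eigenvalue.
\item[(iv)] Fix $\lambda$. Suppose that the chain recurrent set of $\cA_0^\lambda$ consists of finitely many hyperbolic stationary solutions and hyperbolic periodic orbits $\Gamma^1,\dots,\Gamma^r$. For small $\eps$, every non-negative solution of \eqref{model} with $u\not\equiv0$ converges as $t\to\infty$ to one of their continuations $\Gamma^1_\eps,\dots,\Gamma^r_\eps$. Moreover, $\cA_\eps^\lambda\to\cA_0^\lambda$ in the Hausdorff distance of $X$.
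\end{itemize}
\end{theorem}

To prove this, we show that every solution eventually becomes admissible.

\subsection{Uniform-in-$\eps$ a-priori estimates}

\begin{proposition}\label{prop:apr}
Consider \eqref{model}, either with \eqref{roach} and \eqref{A3}, or with \eqref{imn} and $v\le V$. Let $U$ be a non-negative classical solution on $[0,5\tau]$ with $\int_\Omega(u+v)(0)\le M$. The following estimates are uniform in $\eps>0$, in $\lambda\in\Lambda$ and in $U$, for given $M$ and $\tau$.
\begin{itemize}
\item[(i)] For some $\sigma_0\in(0,1/2)$, $\|v(t)\|_{\sigma_0}\le C$ on $[2\tau,5\tau]$.
\item[(ii)] For every $\sigma'\in(0,1)$, $\|U(t)\|_{\sigma'}\le C_{\sigma'}$ on $[4\tau,5\tau]$. There $(u,v)$ has a uniform modulus of continuity in $(x,t)$.
\item[(iii)] $\|U(5\tau)-H(\Pi U(5\tau))\|_\infty\to0$ as $\eps\to0$.
\end{itemize}
\end{proposition}

We will use the following consequence of the compact embedding $C^{\sigma_0}\subset C(\overline\Omega)$.
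\begin{itemize}
\item[(E)] A family that is bounded in $\LC{\sigma_0}$, and whose integrals against each Neumann eigenfunction are uniformly Lipschitz in $t$, is equicontinuous in $(x,t)$.
\end{itemize}

\subsubsection{H\"older continuity of the signal}

\begin{proof}[Proof of Proposition \ref{prop:apr} part (i)]
There is a constant $a\ge0$ with $f_1,f_2\le a$. We collect the lost mass in a function $u_3\ge0$, defined by
\[
\pa_tu_3-d\Delta u_3=(a-f_1)u_1+(a-f_2)u_2,\qquad u_3(0)=0 .
\]
Then $\tilde u=u+u_3$ solves $\pa_t\tilde u=\Delta(c\tilde u)+au$, where $c=d+Du_2/\tilde u\in[d,d+D]$. (Put $c=d$ where $\tilde u=0$.) Since $B^{-1}$ preserves positivity, $w=B^{-1}\tilde u\ge0$ satisfies
\begin{equation}\label{w}
\pa_tw+cBw=B^{-1}(c\tilde u+au),\qquad 0\le B^{-1}(c\tilde u+au)\le(d+D+a)w .
\end{equation}
As $Bw\ge0$, we have $\pa_tw+dBw\le Cw$. Also $\|w(0)\|_{L^1}\le M$. The $L^1$--$L^\infty$ estimate of the heat semigroup gives $w\le C$ for $t\ge\tau/2$.

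So \eqref{w} is a uniformly parabolic equation in non-divergence form, with bounded coefficients, right-hand side and solution. The Krylov--Safonov theorem \cite{KrSa} gives an interior H\"older bound that depends only on these bounds and on the ellipticity constants. It applies up to $\pa\Omega$ after even reflection in boundary normal coordinates. Hence $\|w(t)\|_{2\sigma_0}\le C$ for $t\ge\tau$ and some $\sigma_0\in(0,1/2)$. For bounded $s>0$ it follows that
\[
0\le e^{-sB}u(t)\le Be^{-sB}w(t)\le Cs^{\sigma_0-1}.
\]

In both models $\pa_tv-D_v\Delta v+\beta v=\tilde f$ with $|\tilde f|\le C(1+u)$, where we take $\beta=0$ for \eqref{imn}. By positivity, $\|e^{-sB}\tilde f\|_\infty\le Cs^{\sigma_0-1}$. Therefore
\[
\|e^{-sB}\tilde f\|_{\sigma_0}\le Cs^{-\sigma_0/2}\|e^{-sB/2}\tilde f\|_\infty\le Cs^{\sigma_0/2-1},
\]
which is integrable at $s=0$. The masses of $u$ and $v$ are bounded on $[0,5\tau]$, so Duhamel's formula from time $\tau$ proves (i).
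\end{proof}

\subsubsection{Bounds for the densities}

\begin{proof}[Proof of Proposition \ref{prop:apr} part (ii)]
By (i) and (E), $v$ has a uniform modulus of continuity for $t\ge2\tau$. By Remark \ref{rem:ex}, Proposition \ref{prop:lin} applies with exponent $\sigma_0$ to the linear system
\[
\pa_t\phi=\begin{pmatrix}d&0\\0&d+D\end{pmatrix}\Delta\phi+\frac1\eps\begin{pmatrix}-q(v)&p(v)\\q(v)&-p(v)\end{pmatrix}\phi,\qquad\phi(2\tau)=(u_1,u_2)(2\tau).
\]
This system is cooperative and conserves mass. Hence $\phi\ge0$, $\|\phi(t)\|_{L^1}\le C$, and $u_i\le e^{a(t-2\tau)}\phi_i$ by comparison.

Put $s=t-2\tau$, $\theta=N/(N+\sigma_0)$ and $k=1/(1-\theta)$, so that $k-1=k\theta$. Apply Proposition \ref{prop:lin} to $s^k\phi$, with $f=ks^{k-1}\phi$. The interpolation inequality $\|\phi\|_\infty\le C\|\phi\|_{\sigma_0}^\theta\|\phi\|_{L^1}^{1-\theta}$ then gives
\[
\|s^k\phi\|_{\LC{\sigma_0}}\le C\|s^{k-1}\phi\|_\infty\le C\|s^k\phi\|^\theta_{\LC{\sigma_0}} .
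\]
The left-hand side is finite for fixed $\eps$, so it is bounded uniformly. Thus $u\le C$ for $t\ge3\tau$.

The equation for $v$ now gives $\|v(t)\|_{C^1}\le C$ for $t\ge7\tau/2$. Apply Proposition \ref{prop:lin} with exponent $\sigma'$ to $(t-7\tau/2)(u_1,u_2)$, whose source $f$ is bounded. This gives the bound in (ii). The equations for $u$ and $v$ contain no stiff term, so (E) gives the modulus of continuity.
\end{proof}

\subsubsection{Relaxation of the fast variable}

\begin{proof}[Proof of Proposition \ref{prop:apr} part (iii)]
On $[4\tau,5\tau]$ put $k=p(v)+q(v)\ge k_0>0$ and $\bar u_1=p(v)u/k$. Then
\[
\pa_tu_1-d\Delta u_1+\eps^{-1}k\,(u_1-\bar u_1)=f_1u_1 .
\]
By (ii), the functions $\bar u_1$ form a precompact set in the uniform norm. So for each $\delta>0$ there is a finite set of smooth functions $\chi(x,t)$ with $\pa_\nu\chi=0$ such that every $\bar u_1$ is within $\delta$ of one of them. For this $\chi$,
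\[
\big|(\pa_t-d\Delta+\eps^{-1}k)(u_1-\chi)\big|\le\eps^{-1}k\delta+C_\delta .
\]
The maximum principle gives $|u_1-\chi|\le\delta+C_\delta\eps/k_0+Ce^{-k_0(t-4\tau)/\eps}$. Take $t=5\tau$, and let first $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Convergence of the attractors and diagrams}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
(i) Let $m=\int_\Omega u$. Either $m$ is constant, or
\[
m'\le\max(a_1,a_2)\,m-\min(a_1,a_2)\,m^2/|\Omega| .
\]
Also $(\int_\Omega v)'=\alpha m-\beta\int_\Omega v$. So the masses stay bounded. They are eventually below a constant depending only on $\Lambda$, and for a bounded solution on $\re$ they are always below it. Proposition \ref{prop:apr}, applied on moving time windows, gives global existence and the uniform eventual bound. The bound holds in $C^{\sigma'}$ with $\sigma'>\sigma$, so orbits are precompact in $X$.

Suppose that $a_1,a_2>0$. Once the uniform H\"older bound holds, interpolation gives a uniform $m_*>0$ such that $m\le m_*$ implies $u\le1/2$, and hence $m'\ge\frac12\min(a_1,a_2)m$. Thus every solution with $u\not\equiv0$ eventually has $m\ge m_*$. A bounded solution on $\re$ with $m<m_*$ at some time has $m\to0$ as $t\to-\infty$, so $m\ge m_*$ on $\cA^\lambda_\eps$. When mass is conserved, this lower bound is trivial. It follows that $\cA^\lambda_\eps$ is compact and contains the $\omega$-limit set of every solution with $u\not\equiv0$.

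For small $\eps$, Proposition \ref{prop:apr} shows that the solutions in $\cA_\eps^\lambda$ are admissible on every time interval, with reference $(\lambda,\Pi U)$. Lemma \ref{lem:comp}, a diagonal argument and the $C^{\sigma'}$ bound give the last assertion of (i).

We record two facts about the limit. First, by \eqref{rate}, a solution in $\cA_0^\lambda$ is on each time window a limit of non-negative solutions of \eqref{model} whose masses obey the uniform bound. Proposition \ref{prop:apr} and Lemma \ref{lem:comp} therefore bound all these solutions uniformly in the sense of Definition \ref{def:reg}, and again $m\ge m_*$. So $\{(\lambda,U):U\in\cA_0^\lambda\}$ is compact, and Theorem \ref{thm:Ck} holds uniformly on it.

Second, $\gamma(v)u$ solves a scalar linear parabolic equation with bounded coefficients. The strong maximum principle and Hopf's lemma give $u>0$, and then $v>0$, on $\overline\Omega$. Hence a fixed neighbourhood of this compact set consists of positive functions.

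(ii) Cover the compact set $\cB_0$ by finitely many neighbourhoods from Theorem \ref{thm:pers}(i) that consist of positive functions. Every stationary solution in them with $\lambda\in\Lambda$ belongs to $\cB_\eps$. By (i) and \eqref{rate}, limits of points of $\cB_\eps$ lie in $\cB_0$. So for small $\eps$ these neighbourhoods contain all of $\cB_\eps$. The remaining claims follow because each non-degenerate point has exactly one continuation.

(iii) By (i) and \eqref{rate}, a subsequence converges locally uniformly in time to a periodic or stationary solution. In the stationary case, Lemma \ref{lem:small} provides the eigenvalue.

(iv) We omit $\lambda$. Let $P^i_\eps$ be $S_\eps(1)$ if $\Gamma^i$ is stationary, and the Poincar\'e map otherwise. Then $P_0^i$ has a hyperbolic fixed point. Apply \eqref{ift} to the equations $U_{j+1}=P^i_\eps(U_j)$, first for $j\in\mathbb Z$, and then for $j<0$ with the unstable component of $U_0$ prescribed. In both cases the linearisation is invertible in $\ell^\infty$, as in the proof of Theorem \ref{thm:pers}(v). This gives two facts.
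\begin{itemize}
\item[(a)] In a fixed neighbourhood of $\Gamma^i$, the only complete orbit of \eqref{model} is $\Gamma_\eps^i$.
\item[(b)] Each backward orbit of $P_0^i$ that stays close to the fixed point is a limit, as $\eps\to0$, of such backward orbits of $P^i_\eps$.
\end{itemize}
For (a) in the periodic case we also use \eqref{rate}: a solution that stays near $\Gamma^i$ crosses the section near the fixed point once in each turn.

Let $U^k\in\cA_{\eps_k}$ be chain recurrent, with $\eps_k\to0$ and $U^k\to U$. Replace the points of a closed $1/k$-chain through $U^k$ by nearest points of $\cA_0$, and its endpoints by $U$. By (i) and \eqref{rate}, this gives closed chains for $S_0(1)$ whose errors tend to zero. So $U$ is chain recurrent. For small $\eps$, the chain recurrent set of $\cA_\eps$ therefore lies in the neighbourhoods from (a), which we take disjoint.

The $\omega$-limit or $\alpha$-limit set of a precompact orbit is connected and invariant, and its points are chain recurrent \cite{HSZ}. By (a), every $\omega$-limit set in $\cA_\eps$ is one of the $\Gamma_\eps^i$.

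It remains to approximate each $U\in\cA_0$ by points of $\cA_\eps$. Let $U^0$ be a solution in $\cA_0$ with $U^0(0)=U$. Its $\alpha$-limit set is some $\Gamma^i$. By (b), there are $t_0<0$ and solutions $U^\eps$ on $(-\infty,t_0]$ that stay near $\Gamma^i$ and satisfy $U^\eps(t_0)\to U^0(t_0)$. They are positive, so by (i) they extend to solutions in $\cA_\eps$. By \eqref{rate}, $U^\eps(0)\to U$. Together with (i) and the compactness of $\cA_0$, this gives Hausdorff convergence.
\end{proof}

We finish with the competition system.

\begin{corollary}
Consider non-negative solutions of \eqref{model}, \eqref{imn} with $v\le V$, in any dimension. They are global and eventually bounded in $C^\sigma$, uniformly in $\eps$. As $\eps\to0$, stationary solutions converge along subsequences to stationary solutions of the triangular SKT system, and the conclusion of Theorem \ref{thm:glob}(iii) holds for periodic orbits. Theorem \ref{thm:pers} applies near each limit. If all non-negative stationary solutions of the SKT system are non-degenerate, then for small $\eps$ the two systems have the same finite number of stationary solutions.
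\end{corollary}

\begin{proof}
The region $U\ge0$, $v\le V$ is invariant, and $m'\le r_1m-b_{11}m^2/|\Omega|$. So Proposition \ref{prop:apr} and Lemmas \ref{lem:comp} and \ref{lem:small} give the bounds and the compactness statements as above.

For the count we must check that the continuations lie in this region. The states $(u,v)=(0,0)$, $(r_1/b_{11},0)$ and $(0,r_2/b_{22})$ are stationary for every $\eps$. By the maximum principle, every other non-negative stationary solution of the SKT system has $u>0$ and $0<v<V$ on $\overline\Omega$. Then $H(u,v)$ lies in the interior of the region, and so does its continuation.
\end{proof}

\appendix
\section{An estimate for the symbol}\label{appA}

\begin{lemma}\label{lem:sym}
There are $C,c>0$ and $\vartheta\in(0,\pi/4)$ such that, for $(\Dm,J)\in\mathcal S$, $|\arg\mu|\le\vartheta$ and $t\ge0$,
\[
\big|e^{t(J-\mu\Dm)}\big|\le Ce^{-c|\mu|t},\qquad\big|e^{t(J-\mu\Dm)}|_Y\big|\le C\big(|\mu|+e^{-ct}\big)e^{-c|\mu|t}.
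\]
\end{lemma}

\begin{proof}
We use repeatedly that $|e^{tE}|\le Ce^{-ct}$ holds uniformly for $E$ in a neighbourhood of a compact set of Hurwitz matrices.

Zero is a semisimple eigenvalue of $J$, and its spectral projection $P_0$ maps onto $\ker J$ along $Y$. For small $|\mu|$, the Riesz projection of $J-\mu\Dm$ for the eigenvalues near zero satisfies $P(\mu)=P_0+O(\mu)$. By first order perturbation theory \cite[Section II.2]{Kato}, a similarity of the form $I+O(\mu)$ turns $J-\mu\Dm$ into a block diagonal matrix on $\ker J\oplus Y$. After identifying $\ker J$ with $\re^{n_0}$ by $\Pi$, its blocks are $-\mu(\Am+O(\mu))$ and $J|_Y+O(\mu)$. For small $\vartheta$, their exponentials are bounded by $Ce^{-c|\mu|t}$ and $Ce^{-2ct}$. Since $P(\mu)|_Y=O(\mu)$, both estimates hold for $|\mu|\le\mu_0$, with some $\mu_0\in(0,1]$.

For large $|\mu|$ we have $J-\mu\Dm=-\mu(\Dm+O(1/\mu))$, which gives the first estimate. On the remaining compact range of $|\mu|$, it follows from the Turing condition after decreasing $\vartheta$. For $|\mu|\ge\mu_0$, the second estimate follows from the first. All choices are uniform because $\mathcal S$ is compact.
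\end{proof}

\section{Proof of Lemma \ref{lem:const}}\label{appB}

Let $\mathcal C$ be the positively oriented boundary of $\{|\arg\mu|<\vartheta,\ |\mu|>1/2\}$. We need two known facts about $B$ on $C(\overline\Omega)$. First, its spectrum lies in $[1,\infty)$ and $\|(\mu-B)^{-1}\|\le C/|\mu|$ on $\mathcal C$. This holds for every $\vartheta>0$, by the Gaussian bounds for the Neumann heat kernel \cite[Chapters 6 and 7]{Ouh}. Second, for $0<\sigma<1$,
\begin{equation}\label{equiv}
\|w\|_\sigma\simeq\|w\|_\infty+\sup_{s\ge1}s^{\sigma/2}\|B(s+B)^{-1}w\|_\infty ;
\end{equation}
see \cite[Sections 2.2 and 3.1]{Lun}. By the resolvent identity, these facts give
\begin{equation}\label{res}
\|B(\mu-B)^{-1}w\|_\infty\le C|\mu|^{-\sigma/2}\|w\|_\sigma,\qquad\mu\in\mathcal C .
\end{equation}

Put $E(t,\mu)=e^{t(J/\eps-\mu\Dm)}$. Lemma \ref{lem:sym}, applied with $(t/\eps,\eps\mu)$, gives $|E|\le Ce^{-c|\mu|t}$ and
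\[
\eps^{-1}\big|E(t,\mu)|_Y\big|\le C\big(|\mu|e^{-c|\mu|t}+\eps^{-1}e^{-ct/\eps}\big).
\]
Hence, uniformly in $\eps$,
\begin{equation}\label{kernel}
\int_0^\infty\eps^{-1}\big|E(t,\mu)|_Y\big|\dd t\le C,\qquad\int_0^\tau|\mu|\,|E(t,\mu)|\dd t\le C\min(1,|\mu|\tau).
\end{equation}
Define
\[
\psi(t,\mu)=E(t,\mu)\phi(0)+\int_0^tE(t-t',\mu)\big(\eps^{-1}g+\mu h+\mu\tilde h\big)(t')\dd t' ,
\]
and let $\mathcal N$ denote the bracket on the right-hand side of the estimate in Lemma \ref{lem:const}. We use \eqref{kernel} and \eqref{res}. For the term with $\tilde h$ we take the exponent $\sigma'$ in \eqref{res} and note that $\min(1,|\mu|\tau)\le(|\mu|\tau)^{(\sigma'-\sigma)/2}$. This gives
\[
\|B(\mu-B)^{-1}\psi(t,\mu)\|_\infty\le C\mathcal N|\mu|^{-\sigma/2},\qquad\mu\in\mathcal C .
\]

We claim that, for $s\ge0$,
\begin{equation}\label{dunford}
B(s+B)^{-1}\phi(t)=\frac1{2\pi i}\int_{\mathcal C}\frac{B(\mu-B)^{-1}\psi(t,\mu)}{s+\mu}\dd\mu .
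\end{equation}
The integral converges in $C(\overline\Omega)$ by the preceding bound. Test it with an eigenfunction $e_j$ of $B$, with eigenvalue $\mu_j$. The function $\langle\psi(t,\mu),e_j\rangle$ is bounded and holomorphic inside $\mathcal C$, so Cauchy's formula gives $\frac{\mu_j}{s+\mu_j}\langle\psi(t,\mu_j),e_j\rangle$. The ordinary differential equation for $\langle\phi,e_j\rangle$ shows that $\langle\psi(t,\mu_j),e_j\rangle=\langle\phi(t),e_j\rangle$. This proves \eqref{dunford}.

Consequently
\[
\|B(s+B)^{-1}\phi(t)\|_\infty\le C\mathcal N\int_{\mathcal C}\frac{|\mu|^{-\sigma/2}}{s+|\mu|}\,|\mathrm d\mu|\le C\mathcal N(1+s)^{-\sigma/2}.
\]
The case $s=0$ bounds $\|\phi(t)\|_\infty$, and the case $s\ge1$ bounds the remaining term in \eqref{equiv}. \qed

\end{document}
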